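\documentclass{article}
\usepackage{amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Small hypohamiltonian graphs with a triangle or a single crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A graph is hypohamiltonian if it has no Hamiltonian cycle, while all its vertex-deleted subgraphs have one. Tsai found planar hypohamiltonian graphs of order 34 and girth 4, and from them hypohamiltonian graphs of order 34 with crossing number 1. We go further in two directions. First, we construct hypohamiltonian graphs with crossing number 1 of order 32 and of every order $n\geq 34$. The graph of order 32 has 24 cubic vertices. Second, we construct planar hypohamiltonian graphs of girth 3 of order 68 and of every order $n\geq 70$. The best published bound for the smallest such graph was 216. We also obtain planar almost hypohamiltonian graphs of girth 3, of order 65 and of every order $n\geq 67$; none was known before. All proofs can be checked by hand. The bound 34 for planar graphs of unrestricted girth is not lowered.

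\section{Introduction}

A non-Hamiltonian graph $G$ is \emph{hypohamiltonian} if $G-v$ is Hamiltonian for every vertex $v$. It is \emph{almost hypohamiltonian} if this holds for all vertices but exactly one, the \emph{exceptional vertex}.

Chv\'atal \cite{Ch73} asked in 1973 whether a hypohamiltonian graph can be planar, and Thomassen \cite{Th76} gave an example of order 105 in 1976. After several improvements, Jooyandeh et al.\ \cite{JMOPZ} reached order 40. The present record is due to Tsai.

\begin{theorem}[\cite{Tsai}]
There are planar hypohamiltonian graphs of orders $34$, $37$, $38$ and of every order $n\geq 40$. There are hypohamiltonian graphs of order $34$ with crossing number $1$.
\end{theorem}

Durias et al.\ \cite{Du26} recently added the planar orders 36 and 39, and conjectured that 34 is the minimum. Order 35 is open.

C.~T.~Zamfirescu \cite{Za12} showed that hypohamiltonian graphs with any given crossing number exist for all large orders. For crossing number 1, Wiener \cite{Wi18} found an example of order 36. Tsai's examples of order 34, the smallest known until now, arise by adding an edge to his planar graphs.

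Let $h_g$ be the least order of a planar hypohamiltonian graph of girth $g$. Such a graph is 3-connected, so $g\in\{3,4,5\}$. It is known that $27\leq h_4\leq 34$ and $h_5=45$ \cite{GZ17,JMOPZ,Tsai}. Much less is known for girth 3. Triangles are hard to accommodate; for instance, they cannot contain a cubic vertex \cite{CS78}. A construction of Thomassen \cite{Th74,Th76} gave $h_3\leq 240$ (see \cite{GZ17}), and the published bounds are
\[23\leq h_3\leq 216,\]
see \cite{GZ17,GZ19,ZZ18}. The smallest known planar almost hypohamiltonian graph is Wiener's \cite{Wi18}, of order 31 and girth 4. Both \cite{GZ19} and \cite{Tsai} point out that no planar almost hypohamiltonian graph of girth 3 is known.

We proceed as follows. In Section~\ref{sec:cores} we split graphs like Tsai's into a \emph{core} and a bipartite \emph{patch}, and isolate the properties of the two parts. In Section~\ref{sec:results} we replace Tsai's patch by a smaller one with one crossing, which gives order 32 (Theorem~\ref{thm:cross}). We then join two patched cores by five edges, which gives $h_3\leq 68$ (Theorem~\ref{thm:girth}) and almost hypohamiltonian graphs of girth 3 (Theorem~\ref{thm:almost}). The paths needed for the cores are listed in the Appendix.

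Several ingredients come from earlier work. The three basic cores and the patch $P_6$ below are reconstructed from the graphs of Wiener \cite{Wi18} and Tsai \cite{Tsai}, and we claim no novelty for them. We use Grinberg's theorem as in \cite{Th76,JMOPZ,Tsai}. Durias et al.\ \cite{Du26} exchange planar bipartite patches by counting colours and comparing the ends of paths, and Lemma~\ref{lem:count} extends their count to patches with outgoing edges. Lemma~\ref{lem:layer} is a variant of an operation of Thomassen \cite{Th81}. Linking pieces through four edges goes back to Chv\'atal's flip-flops \cite{Ch73}. What is new is the patch $P_4$ and the five-edge join.

\section{Cores and patches}\label{sec:cores}

We consider graphs with four pairwise non-adjacent \emph{terminals} $A,B,C,D$. The other vertices are \emph{inner}. A \emph{cover} is an acyclic subgraph containing all inner vertices, in which every inner vertex has degree 2 and every terminal has degree at most 2. Cutting a cover at the terminals gives paths between distinct terminals, its \emph{segments}. The \emph{size} of a cover is the number of its segments, which is half the sum of the degrees of the terminals. Three kinds of cover will be used.
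\begin{itemize}
\item A \emph{side cover} has two segments, joining two of the pairs $AB$, $BC$, $CD$, $DA$. These two pairs form its \emph{type}, so there are six types.
\item A \emph{short diagonal} has one segment, joining $A$ to $C$ or $B$ to $D$. It avoids the other two terminals.
\item A \emph{long diagonal} is a Hamiltonian path from $A$ to $C$ or from $B$ to $D$.
\end{itemize}
We write $F\cup F'$ for the graph obtained by identifying the corresponding terminals of $F$ and $F'$. Side covers of $F$ and $F'$ of complementary types form a Hamiltonian cycle of $F\cup F'$. So do a short diagonal of one graph and a long diagonal of the other with the same ends.

A \emph{core} is a plane graph $K$, with the terminals on the outer face in the cyclic order $A,B,C,D$, such that
\begin{itemize}
\item[(K1)] $K$ has no cover of size 2;
\item[(K2)] $K-v$ has a side cover for every inner vertex $v$;
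\item[(K3)] $K$ has a short and a long diagonal from $A$ to $C$, and likewise from $B$ to $D$.
\end{itemize}

Let $R$ be the following plane graph on 24 vertices. Take the cycle $0,1,\ldots,15$. Place the terminals outside it and vertices $p,q,r,s$ inside it, with these neighbours:
\[
\begin{array}{llll}
A:0,3\qquad & B:4,7\qquad & C:8,11\qquad & D:12,15\\
p:2,5 & q:6,9 & r:10,13 & s:14,1.
\end{array}
\]
The outer face is a 12-gon on which consecutive terminals are at distance 3. The central face is the 12-gon $p\,5\,6\,q\,9\,10\,r\,13\,14\,s\,1\,2$. The other eight faces are pentagons. We fill the central face with pentagons in three ways, obtaining graphs $K^n$ of order $n$.
\begin{itemize}
\item $K^{25}$: add a vertex $o$ adjacent to $p,q,r,s$.
\item $K^{28}$: add a path $x_1x_2x_3x_4$ and join $x_1$ to $p,q$, $x_2$ to $10$, $x_3$ to $2$, and $x_4$ to $r,s$. The new faces are
\[
\begin{gathered}
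(x_1,p,5,6,q),\quad (x_1,q,9,10,x_2),\quad (x_2,10,r,x_4,x_3),\\
(x_4,r,13,14,s),\quad (x_4,s,1,2,x_3),\quad (x_3,2,p,x_1,x_2).
\end{gathered}
\]
\item $K^{31}$: add a path $y_1y_2\cdots y_7$ and the edge $y_2y_6$, and join $y_1$ to $p,q$, $y_3$ to $9$, $y_4$ to $r$, $y_5$ to $14$, and $y_7$ to $s,p$. The new faces are
\[
\begin{gathered}
(y_1,p,5,6,q),\quad (y_1,q,9,y_3,y_2),\quad (y_3,9,10,r,y_4),\quad (y_4,r,13,14,y_5),\\
(y_5,14,s,y_7,y_6),\quad (y_7,s,1,2,p),\quad (p,y_1,y_2,y_6,y_7),\quad (y_2,y_3,y_4,y_5,y_6).
\end{gathered}
\]
\end{itemize}

\begin{theorem}[Grinberg; see {\cite[Theorem 7.3.5]{West}}]
If a plane graph has a Hamiltonian cycle with $f_i$ faces of size $i$ inside it and $f_i'$ outside it, then $\sum_i(i-2)(f_i-f_i')=0$.
\end{theorem}

In particular, a plane graph is non-Hamiltonian if exactly one of its faces has size not congruent to 2 modulo 3.

\begin{lemma}\label{lem:cores}
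The graphs $K^{28}$ and $K^{31}$ are cores. The graph $K^{25}$ satisfies \textup{(K1)}, \textup{(K3)}, and \textup{(K2)} for all $v\neq o$, while $K^{25}-o$ has no cover.
\end{lemma}

\begin{proof}
Suppose that one of the three graphs has a cover of size 2. If the segments are disjoint, then by planarity we may assume that they join $A$ to $B$ and $C$ to $D$. In the outer face add a vertex adjacent to $B,C$ and a vertex adjacent to $D,A$. The resulting plane graph is Hamiltonian, and its faces are pentagons and one 10-gon. This contradicts Grinberg's theorem.

Otherwise the segments form a path through three terminals, avoiding the fourth terminal $X$. In the outer face add a vertex adjacent to all terminals. Now all faces are pentagons and $X$ is cubic. Deleting $X$ leaves a Hamiltonian plane graph whose faces are pentagons and one 9-gon, again a contradiction. This proves (K1). The covers required in (K2) and (K3) are listed in the Appendix.

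Finally, suppose that $R=K^{25}-o$ has a cover. It contains all edges at $p,q,r,s$. For $i$ modulo 4, let $t_i$ be the terminal adjacent to $4i$ and $4i+3$, and let $z_i\in\{p,q,r,s\}$ be adjacent to $4i+2$ and $4i+5$. Call $i$ \emph{used} if the edge $\{4i+1,4i+2\}$ is in the cover. If $i$ is used, then the cover contains the path $4i-1,\,4i,\,t_i,\,4i+3,\,4i+4$. If not, it contains the edges $\{4i,4i+1\}$ and $\{4i+2,4i+3\}$.

If all indices are used, the cover contains the boundary of the central face. If some but not all are used, let $i,\ldots,j$ be a maximal run of used indices. Then the cover contains the cycle
\[4i-2,\ z_{i-1},\ 4i+1,\ 4i+2,\ \ldots,\ z_j,\ 4j+5,\ 4j+4,\ 4j+3,\ t_j,\ \ldots,\ t_i,\ 4i,\ 4i-1.\]
If no index is used, the cover contains the four paths $4i+3,\,4i+2,\,z_i,\,4i+5,\,4i+4$. Being acyclic, it avoids the edges $\{4i+3,4i+4\}$. It therefore contains all eight edges at the terminals, and is a Hamiltonian cycle of $R$. Each case contradicts acyclicity.
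\end{proof}

\begin{lemma}\label{lem:layer}
There are cores of orders $28+4j$ and $31+4j$ for every $j\geq 0$.
\end{lemma}

\begin{proof}
Let $K$ be a core. In its outer face add new terminals $\bar A,\bar B,\bar C,\bar D$, adjacent to the pairs $AB$, $BC$, $CD$, $DA$, respectively. The old terminals become inner vertices. We show that the resulting graph $\bar K$ is a core. The construction and the conditions are invariant under cyclic shifts of the terminals, so one case of each kind suffices.

A cover of $\bar K$ of size $\bar\kappa$ restricts to a cover of $K$, say of size $\kappa$. Summing the degrees of the old terminals gives $8=2\kappa+2\bar\kappa$. As $\kappa\neq2$, we get $\bar\kappa\neq 2$, which is (K1).

For (K2), first let $v$ be an inner vertex of $K$. Extend a side cover of $K-v$ of type $\{AB,CD\}$ by the edges $A\bar A$, $B\bar B$, $C\bar C$, $D\bar D$. Extend one of type $\{AB,BC\}$ by $A\bar A$, $C\bar B$ and the path $\bar CD\bar D$. For $v=D$, extend a short diagonal from $A$ to $C$ by $A\bar D$, $C\bar C$ and the path $\bar AB\bar B$. Each time we obtain a side cover of $\bar K-v$.

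For (K3), a long diagonal $A\cdots C$ of $K$ gives the short diagonal $\bar AA\cdots C\bar C$. A short diagonal $C\cdots A$ of $K$ gives the long diagonal $\bar AB\bar BC\cdots A\bar DD\bar C$.
\end{proof}

A \emph{patch} is a graph with terminals and at least one inner vertex, properly coloured black and white, such that the terminals are white and there are exactly two more white vertices than black ones.

\begin{lemma}\label{lem:count}
Let $K$ satisfy \textup{(K1)} and let $P$ be a patch. Let $G$ contain $K\cup P$ as an induced subgraph, and suppose that only inner vertices of $P$ have neighbours outside $K\cup P$. Given a Hamiltonian cycle of $G$, let $\beta$ and $\omega$ be the numbers of its edges that leave $K\cup P$ at black and at white vertices, respectively. Then $\beta\neq\omega$. In particular, $K\cup P$ is non-Hamiltonian.
\end{lemma}

\begin{proof}
The cycle meets $K$ in a cover, say of size $\kappa$. Let it have $\mu$ edges in $P$, and let $P$ have $\nu$ black vertices. Summing the degrees along the cycle in each colour class gives
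\[2\nu=\mu+\beta,\qquad 2(\nu+2)=\mu+\omega+2\kappa .\]
Hence $\kappa=2+(\beta-\omega)/2$, and $\kappa\neq2$ by (K1).
\end{proof}

We need two patches, which we give by the neighbours of their black vertices.
\[
\begin{array}{lllll}
P_6: & a:D,A,b,d\quad & e:A,B,b\quad & c:B,C,b,d\quad & f:C,D,d\\
P_4: & k:D,A,B,u & l:B,C,u & m:C,D,A,u
\end{array}
\]
The inner white vertices are $b,d$ in $P_6$ and $u$ in $P_4$. The patch $P_6$ is Tsai's configuration of five 4-faces. It is drawn in the disc bounded by the cycle $AeBcCfDa$, with faces $abcd$, $aAeb$, $beBc$, $cCfd$ and $dfDa$. Thus $K\cup P_6$ is planar for every core $K$.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
type & side cover of $P_6$ & side cover of $P_4$\\ \hline
$AB,CD$ & $A\,e\,B$;\ \ $C\,c\,b\,a\,d\,f\,D$ & $A\,k\,B$;\ \ $C\,l\,u\,m\,D$\\
$BC,DA$ & $B\,c\,C$;\ \ $A\,e\,b\,a\,d\,f\,D$ & $B\,l\,C$;\ \ $D\,k\,u\,m\,A$\\
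$AB,BC$ & $A\,e\,B\,c\,b\,a\,d\,f\,C$ & $A\,m\,u\,k\,B\,l\,C$\\
$BC,CD$ & $B\,e\,b\,a\,d\,c\,C\,f\,D$ & $B\,l\,C\,m\,u\,k\,D$\\
$CD,DA$ & $C\,f\,D\,a\,d\,c\,b\,e\,A$ & $C\,l\,u\,m\,D\,k\,A$\\
$DA,AB$ & $D\,f\,d\,a\,A\,e\,b\,c\,B$ & $D\,m\,A\,k\,u\,l\,B$
\end{tabular}

\medskip
\begin{tabular}{c|l||c|l}
$v$ & diagonal of $P_6-v$ & $v$ & diagonal of $P_4-v$\\ \hline
$e$ & $D\,f\,d\,a\,b\,c\,B$ & $k$ & $B\,l\,u\,m\,D$\\
$f$ & $A\,e\,b\,a\,d\,c\,C$ & $l$ & $A\,k\,u\,m\,C$\\
$c$ & $A\,e\,b\,a\,d\,f\,C$ & $m$ & $A\,k\,u\,l\,C$\\
$b$ & $B\,e\,A\,a\,d\,c\,C\,f\,D$ & $u$ & $B\,l\,C\,m\,A\,k\,D$\\
$a$ & $A\,e\,b\,c\,d\,f\,C$ & &\\
$d$ & $B\,e\,A\,a\,b\,c\,C\,f\,D$ & &
\end{tabular}
\caption{Covers of the two patches.}\label{tab:patch}
\end{table}

\begin{lemma}\label{lem:glue}
If $K$ is a core, then $K\cup P_6$ and $K\cup P_4$ are hypohamiltonian.
\end{lemma}

\begin{proof}
Both graphs are non-Hamiltonian by Lemma~\ref{lem:count}. We delete a vertex $v$ and use Table~\ref{tab:patch}. If $v$ is an inner vertex of $K$, combine a side cover of $K-v$ with the side cover of the patch of complementary type. If $v$ is a terminal, say $v=D$, combine a short diagonal of $K$ from $A$ to $C$ with the side cover of type $\{AB,BC\}$. If $v$ is an inner vertex of the patch, the table gives a short or long diagonal, which we combine with a long or short diagonal of $K$, respectively.
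\end{proof}

For $K^{28}\cup P_6$ and $K^{31}\cup P_6$ this recovers Tsai's orders 34 and 37.

\section{Results}\label{sec:results}

\begin{theorem}\label{thm:cross}
There is a hypohamiltonian graph with crossing number $1$ of order $32$, and of order $n$ for every $n\geq 34$. It can be chosen with exactly $24$ cubic vertices if the order is even, and exactly $26$ if it is odd.
\end{theorem}

\begin{proof}
Let $K$ be a core from Lemma~\ref{lem:layer}. By (K3), its inner vertices induce a connected graph with a neighbour of every terminal.

The graph $K\cup P_4$ is hypohamiltonian by Lemma~\ref{lem:glue}. Without the edges $kD$ and $mA$, the patch can be drawn in the outer face of $K$ with no crossing: place $k,l,m$ along the sides $AB,BC,CD$, and $u$ between them. One face then contains $A,k,u,m,D$ in this order, and $kD$, $mA$ can be added in it with a single crossing. To see that the graph is not planar, contract $l$, $B$ and the inner vertices of $K$ to one vertex $w$. Then $\{k,m,w\}$ and $\{u,A,D\}$ span a $K_{3,3}$. This gives the orders $32+4j$ and $35+4j$ for $j\geq0$.

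For the other orders we add an edge, as Tsai did. The graph $P_6+de$ is still a patch, so $K\cup(P_6+de)$ is hypohamiltonian by Lemmas~\ref{lem:count} and~\ref{lem:glue}. The edge $de$ can be drawn so that it crosses only $bc$. After $K$ is contracted to a vertex $w$, the sets $\{a,c,e\}$ and $\{b,d,w\}$ span a $K_{3,3}$. This gives the orders $34+4j$ and $37+4j$.

The cores $K^{28}$ and $K^{31}$ have 22 and 24 cubic inner vertices, and the construction in Lemma~\ref{lem:layer} creates no further ones. In our graphs the terminals have degree 4, and the patch contributes two cubic vertices, namely $l,u$ or $b,f$.
\end{proof}

We turn to girth 3. For a core $K$, let $T(K)$ be the plane graph $(K\cup P_6)-ad$. It has the hexagonal face $a\,b\,c\,d\,f\,D$, and the only neighbours of $d$ are $c$ and $f$.

\begin{lemma}\label{lem:T}
Let $K$ be a core and $T=T(K)$.
\begin{itemize}
\item[(i)] $T$ has Hamiltonian paths from $a$ to $c$, from $a$ to $f$, and from $b$ to $d$.
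\item[(ii)] If $v\notin\{a,d\}$, then $T-v$ has a Hamiltonian path from $a$ to $d$.
\item[(iii)] If $v\in\{a,d\}$, then $T-v$ has Hamiltonian paths from $b$ to $c$ and from $b$ to $f$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take
\[a\,b\,e\,A\cdots C\,f\,d\,c,\qquad a\,b\,e\,A\cdots C\,c\,d\,f,\qquad b\,a\,A\,e\,B\cdots D\,f\,C\,c\,d.\]
The dots stand for a long diagonal of $K$ in the first two paths and a short one in the third.

All covers for $P_6$ in Table~\ref{tab:patch} contain the edge $ad$, except those for $v=a$ and $v=d$, which contain $bc$. Removing this edge from the cycles built in Lemma~\ref{lem:glue} proves (ii) and the first half of (iii).

For the second half, take $b\,e\,A\cdots C\,c\,d\,f$ with a long diagonal if $v=a$. If $v=d$, take $b\,e\,B\,c\,C\cdots A\,a\,D\,f$ with a short diagonal.
\end{proof}

\begin{lemma}\label{lem:L}
Let $K$ be a core and $\varepsilon\in\{0,2\}$. There is a plane graph $L=K\cup P$ of order $|V(K)|+6+\varepsilon$, where $P$ is a patch with inner vertices $\ell_1,\ell_2,\ell_3,\ell_4$ such that
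\begin{itemize}
\item[(L1)] $\ell_1,\ell_2,\ell_3,\ell_4$ lie on a face in this cyclic order, and are black, white, white, black;
\item[(L2)] $L$ has Hamiltonian paths from $\ell_1$ to $\ell_4$ and from $\ell_2$ to $\ell_3$;
\item[(L3)] for every vertex $v$, the graph $L-v$ has a Hamiltonian path from $\ell_1$ to $\ell_3$ or from $\ell_2$ to $\ell_4$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\varepsilon=0$, take $L=T(K)$ and $(\ell_1,\ell_2,\ell_3,\ell_4)=(a,b,d,f)$, and apply Lemma~\ref{lem:T}.

For $\varepsilon=2$, add a path $a\,g\,h\,b$ in the hexagonal face of $T(K)$, with $g$ white and $h$ black. Take $(\ell_1,\ell_2,\ell_3,\ell_4)=(c,d,g,h)$. Then (L1) holds, and the paths $c\cdots a\,g\,h$ and $d\cdots b\,h\,g$ from Lemma~\ref{lem:T}(i) give (L2). Dropping their last vertices gives (L3) for $v=h$ and $v=g$. For any other $v$, Lemma~\ref{lem:T}(ii) or (iii) gives a Hamiltonian path $d\cdots a\,g\,h$ or $c\cdots b\,h\,g$ of $L-v$.
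\end{proof}

\begin{theorem}\label{thm:girth}
There is a planar hypohamiltonian graph of girth $3$ of order $68$, and of order $n$ for every $n\geq 70$.
\end{theorem}

\begin{proof}
Let $K$ and $K'$ be cores. Let $L$ be obtained from $K$ as in Lemma~\ref{lem:L}, and let $T'$ be a disjoint copy of $T(K')$, with primed vertices. Form $G$ from $L$ and $T'$ by adding the five edges
\[\ell_1a',\qquad \ell_2b',\qquad \ell_2c',\qquad \ell_3c',\qquad \ell_4d'.\]
These edges respect the cyclic orders of $\ell_1,\ell_2,\ell_3,\ell_4$ and $a',b',c',d'$ on their faces. They can thus be drawn without crossings in an annulus between the two faces, so $G$ is planar. It contains the triangle $\ell_2b'c'$.

Suppose that $G$ has a Hamiltonian cycle. Let $i,j,t\in\{0,1\}$ indicate whether it uses $\ell_1a'$, $\ell_2b'$ and $\ell_4d'$, respectively. Let $t'\in\{0,1,2\}$ be the number of the edges $\ell_2c'$, $\ell_3c'$ that it uses. The colours of the ends of these edges, in $L$ and in $T'$, are
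\[
\begin{array}{c|cccc}
 & \ell_1a' & \ell_2b' & \ell_4d' & \ell_2c',\ \ell_3c'\\ \hline
L & \text{black} & \text{white} & \text{black} & \text{white}\\
T' & \text{black} & \text{white} & \text{white} & \text{black}
\end{array}
\]
Lemma~\ref{lem:count}, applied to $L$ and to $T'$, gives
\begin{equation}\label{eq:two}
(i-j)+(t-t')\neq0\qquad\text{and}\qquad (i-j)-(t-t')\neq0 .
\end{equation}
The cycle uses an even number of the five edges, so $i-j$ and $t-t'$ have the same parity. If both were odd, both would be $\pm1$, contradicting \eqref{eq:two}. Hence $i=j$, and $t-t'$ is even and nonzero. This forces $t=0$ and $t'=2$. The cycle therefore avoids $\ell_4d'$, and it avoids $c'd'$ because it already has two edges at $c'$. But the only other edge at $d'$ is $d'f'$. So $G$ is non-Hamiltonian.

Let $v$ be a vertex of $L$. By (L3), $L-v$ has a Hamiltonian path from $\ell_1$ to $\ell_3$ or from $\ell_2$ to $\ell_4$. Close it with a Hamiltonian path of $T'$ from $a'$ to $c'$ or from $b'$ to $d'$, respectively, given by Lemma~\ref{lem:T}(i).

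Let $v$ be a vertex of $T'$. By Lemma~\ref{lem:T}(ii) and (iii), $T'-v$ has a Hamiltonian path from $a'$ to $d'$ or from $b'$ to $c'$. Close it with a Hamiltonian path of $L$ from $\ell_1$ to $\ell_4$ or from $\ell_2$ to $\ell_3$, respectively, given by (L2).

Thus $G$ is hypohamiltonian, of order $|V(K)|+|V(K')|+12+\varepsilon$. Take $K=K^{28}$ and let $K'$ range over the cores of Lemma~\ref{lem:layer}. The orders obtained are 68, 70, 71 and 73, each increased by any multiple of 4.
\end{proof}

\begin{theorem}\label{thm:almost}
There is a planar almost hypohamiltonian graph of girth $3$ of order $65$, and of order $n$ for every $n\geq 67$.
\end{theorem}

\begin{proof}
Repeat the last construction with $K=K^{25}$. Property (K2) at a vertex $v$ was used only to find a Hamiltonian cycle of $G-v$. By Lemma~\ref{lem:cores}, $G$ is therefore non-Hamiltonian, and $G-v$ is Hamiltonian for all $v\neq o$. A Hamiltonian cycle of $G-o$ would meet $K^{25}-o$ in a cover, and there is none. The orders obtained are 65, 67, 68 and 70, each increased by any multiple of 4.
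\end{proof}

Let $\overline{\alpha}_{1,3}$ denote the least order of a planar almost hypohamiltonian graph of girth 3. With the lower bounds of \cite{GZ17,GZ19} we have the following.

\begin{corollary}
\[23\leq h_3\leq 68,\qquad 22\leq\overline{\alpha}_{1,3}\leq 65.\]
\end{corollary}

\section{Conclusions}

The least order of a hypohamiltonian graph with crossing number 1 is at most 32, and every larger order occurs, except possibly 33. A planar hypohamiltonian graph of girth 3 needs at most twice as many vertices as Tsai's graphs, and every order from 70 on occurs.

We did not find a planar hypohamiltonian graph of order 35 or of order less than 34. The graphs $K^{31}\cup P_4$ and $K^{28}\cup P_4$ have orders 35 and 32, but each needs one crossing. The conjecture of \cite{Du26} that 34 is the planar minimum remains open. By Lemma~\ref{lem:glue}, a core of order at most 27 would disprove it, and a core of order 29 would give order 35.

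We also do not know whether crossing number 1 occurs at order 33, or girth 3 in the plane at order 69. Our proof of Theorem~\ref{thm:girth} needs both inequalities in \eqref{eq:two}, and hence two cores. A construction with a single core could lower the bound on $h_3$ considerably.

\section*{Appendix}

We list the covers required by (K2) and (K3) in Lemma~\ref{lem:cores}. The graph $R$ has the automorphisms
\[
\rho:\ j\mapsto j+4,\ (A\,B\,C\,D)(p\,q\,r\,s),\qquad
\sigma:\ j\mapsto 7-j,\ (A\,B)(C\,D)(q\,s),
\]
with $j$ taken modulo 16. They preserve the three kinds of cover. The inner vertices of $R$ form three orbits, represented by $0$, $1$ and $p$.

A \emph{bridge}, written $*$, is a path between two of $p,q,r,s$ whose interior consists of all vertices outside $R$. In $K^{25}$ and $K^{28}$ there are bridges $p*r$ and $q*s$, through $o$ or along $x_1x_2x_3x_4$. In $K^{31}$ there are bridges $q*s$, $p*q$ and $p*s$, along $y_1\cdots y_7$ in one of its two directions.

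The following are a short and a long diagonal in all three graphs:
\[
\begin{gathered}
A\ 3\ 4\ 5\ p\ 2\ 1\ 0\ 15\ 14\ s*q\ 6\ 7\ 8\ 9\ 10\ r\ 13\ 12\ 11\ C,\\
B\ 7\ 6\ q*s\ 1\ 2\ p\ 5\ 4\ 3\ A\ 0\ 15\ 14\ 13\ r\ 10\ 9\ 8\ C\ 11\ 12\ D.
\end{gathered}
\]
Their images under $\sigma$ again use the bridge $q*s$, and they join the other pair of terminals. This proves (K3).

In the tables below, each row gives a side cover after deleting $v$.
\[
\begin{array}{c|l}
v & \text{side cover}\\ \hline
0 & A\ 3\ 2\ 1\ s\ 14\ 15\ D;\quad B\ 4\ 5\ p*r\ 13\ 12\ 11\ 10\ 9\ q\ 6\ 7\ 8\ C\\
1 & A\ 0\ 15\ 14\ s*q\ 9\ 8\ 7\ 6\ 5\ p\ 2\ 3\ 4\ B;\quad D\ 12\ 13\ r\ 10\ 11\ C\\
p & C\ 8\ 9\ q*s\ 1\ 2\ 3\ 4\ 5\ 6\ 7\ B;\quad D\ 12\ 11\ 10\ r\ 13\ 14\ 15\ 0\ A
\end{array}
\]
The images of these rows under the group generated by $\rho$ and $\sigma$ settle all inner vertices of $R$ in $K^{25}$ and $K^{28}$. This completes the proof for $K^{25}$.

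The map $\rho^2$ extends to an automorphism of $K^{28}$ by $x_i\mapsto x_{5-i}$, so two more rows suffice for $K^{28}$.
\[
\begin{array}{c|l}
v & \text{side cover of }K^{28}-v\\ \hline
x_1 & C\ 11\ 12\ 13\ 14\ 15\ 0\ 1\ s\ x_4\ r\ 10\ x_2\ x_3\ 2\ p\ 5\ 6\ q\ 9\ 8\ 7\ B\ 4\ 3\ A\\
x_2 & A\ 3\ 2\ x_3\ x_4\ r\ 10\ 9\ 8\ 7\ 6\ q\ x_1\ p\ 5\ 4\ B;\quad C\ 11\ 12\ 13\ 14\ s\ 1\ 0\ 15\ D
\end{array}
\]

In $K^{31}$, those images of the first three rows that use the bridge $q*s$ settle the vertices $3,4,11,12$, the vertices $1,6,9,14$, and $p,r$. The map $\sigma$ extends to an automorphism of $K^{31}$ by $y_i\mapsto y_{8-i}$. The remaining inner vertices form nine orbits under it, and each has a row below.
\[
\begin{array}{c|l}
v & \text{side cover of }K^{31}-v\\ \hline
0 & A\ 3\ 2\ 1\ s\ 14\ 15\ D;\quad B\ 4\ 5\ p*q\ 6\ 7\ 8\ 9\ 10\ r\ 13\ 12\ 11\ C\\
5 & A\ 0\ 1\ s\ 14\ 15\ D;\quad B\ 4\ 3\ 2\ p*q\ 6\ 7\ 8\ 9\ 10\ r\ 13\ 12\ 11\ C\\
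8 & C\ 11\ 12\ 13\ r\ 10\ 9\ q\ 6\ 7\ B;\quad D\ 15\ 14\ s*p\ 5\ 4\ 3\ 2\ 1\ 0\ A\\
s & C\ 11\ 12\ D;\quad B\ 4\ 5\ p*q\ 6\ 7\ 8\ 9\ 10\ r\ 13\ 14\ 15\ 0\ 1\ 2\ 3\ A\\
10 & C\ 11\ 12\ 13\ r\ y_4\ y_3\ y_2\ y_1\ q\ 9\ 8\ 7\ 6\ 5\ p\ 2\ 3\ 4\ B;\quad D\ 15\ 14\ y_5\ y_6\ y_7\ s\ 1\ 0\ A\\
y_1 & C\ 8\ 7\ 6\ q\ 9\ 10\ 11\ 12\ 13\ r\ y_4\ y_3\ y_2\ y_6\ y_5\ 14\ s\ y_7\ p\ 5\ 4\ B;\quad D\ 15\ 0\ 1\ 2\ 3\ A\\
y_2 & B\ 7\ 8\ 9\ y_3\ y_4\ y_5\ y_6\ y_7\ s\ 14\ 15\ 0\ 1\ 2\ p\ y_1\ q\ 6\ 5\ 4\ 3\ A;\quad C\ 11\ 10\ r\ 13\ 12\ D\\
y_3 & B\ 4\ 5\ p\ y_7\ s\ 14\ 15\ 0\ 1\ 2\ 3\ A;\quad C\ 11\ 10\ 9\ 8\ 7\ 6\ q\ y_1\ y_2\ y_6\ y_5\ y_4\ r\ 13\ 12\ D\\
y_4 & A\ 0\ 15\ D\ 12\ 11\ 10\ r\ 13\ 14\ y_5\ y_6\ y_7\ s\ 1\ 2\ 3\ 4\ 5\ p\ y_1\ y_2\ y_3\ 9\ q\ 6\ 7\ 8\ C
\end{array}
\]

\end{document}
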